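\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\en}{\mathfrak{e}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Exp}{Exp}
\renewcommand{\Re}{\operatorname{Re}}
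\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Quantum fields and the tripartite states\\ that can be harvested from them}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Three experimenters couple probes to a linear Bose field in causally disjoint regions. Without communicating, they try to leave their probes in a prescribed finite-dimensional pure state. Two experimenters can obtain every such state to arbitrary accuracy. We determine which states can be obtained by three, allowing any spacetime, any regions, any local operations and any quasi-free state of the field.

The attainable states are exactly the sums of triangle states, that is, the superpositions of products of bipartite states whose branches can be distinguished by each party. For every other state, such as the $W$ state, the fidelity obeys a bound that is less than one and depends on the target alone. In particular, no bosonic quasi-free state is a multipartite embezzling state, however its degrees of freedom are divided. For linear Bose fields and harmonic lattices this answers a question of van Luijk, Stottmeister and Wilming.

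The problem is posed in the system--probe framework of Fewster and Verch, and the proof couples an auxiliary probe to the harvested state itself. The response of this state to a weakly coupled linear probe is shown to be a derivation, and two such probes, coupled in either order, show that the components of the derivation commute.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper brings the measurement theory of quantum fields to bear on a question in the theory of multipartite entanglement. Measurement theory, in the form given to it by Fewster and Verch~\cite{FV}, describes what a probe acquires from a field to which it is coupled in a bounded region. Entanglement theory asks which states can be converted into which others by local means. The two subjects meet in \emph{entanglement harvesting}~\cite{Reznik,Ruep}, in which causally disjoint probes become entangled by drawing on correlations already present in the field. Our aim is to identify all the pure tripartite states that can be harvested, with arbitrarily small error, from a linear Bose field in a quasi-free state.

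The closest earlier work is that of van Luijk, Stottmeister, Werner and Wilming. Going beyond the maximal Bell correlations found by Summers and Werner~\cite{SW}, they showed in~\cite{vLSWW} that the vacuum, divided between complementary wedges, is an \emph{embezzling state} in the sense of van Dam and Hayden~\cite{vDH}: every bipartite pure state can be extracted from it by local unitaries, with arbitrarily little disturbance. For two parties, therefore, there is no restriction on what can be harvested. In~\cite{vLSW}, embezzling states for any number of parties were constructed on abstract systems of commuting factors, starting from~\cite{LTW}. The main question left open there is whether such states arise in quantum field theory or many-body physics. It is shown in~\cite{vLSW} that they cannot if the algebras of two of the parties form a split pair, but this leaves aside regions that touch one another. Related questions for the Mermin inequality are studied in~\cite{HHYZ}. In other directions, a $W$ state can be distilled from the vacuum if filtering is allowed~\cite{SR}, and there are no-go theorems for Gaussian states when the operations are Gaussian as well~\cite{GC}. We allow arbitrary local operations, and no filtering.

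Some limits on our scope should be stated at once. We do not treat Fermi fields or self-interacting fields, although the probes and their couplings may be as nonlinear as one likes. Our targets are pure and finite-dimensional. We also show only that certain fidelities are bounded away from one, without computing the bounds.

Our result is as follows. A pure state of three finite-dimensional registers $A,B,C$ is a \emph{sum of triangle states} if, up to local isometries, it takes the form
\begin{equation}\label{eq:sots}
\psi=\sum_\kappa\sqrt{p_\kappa}\;|\kappa\rangle_A|\kappa\rangle_B|\kappa\rangle_C\otimes\phi^\kappa_{AB}\otimes\phi^\kappa_{BC}\otimes\phi^\kappa_{CA},
\end{equation}
where $(p_\kappa)$ is a probability distribution and each $\phi^\kappa_{XY}$ is a pure state shared by $X$ and $Y$. This class was introduced by Zou, Siva, Soejima, Mong and Zaletel~\cite{ZSSMZ}, who characterised it by the equality of reflected entropy and mutual information. We prove that \emph{a state can be harvested from quasi-free states if and only if it is a sum of triangle states}. No assumption is made on the regions, which may be disconnected, or interleaved on all scales, and no symmetry of the spacetime or of the state is used. Note that the GHZ state is of the form~\eqref{eq:sots}, so the obstruction does not lie in a lack of tripartite entanglement.

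The argument can be previewed briefly. If $\psi$ can be harvested, then some quasi-free states are close to tensor products of $\psi$ with other states. There is a canonical map that carries the observables of $A$ to $B$ and back again, and this map is then both a second quantised operator and a tensor product. To exploit these two descriptions we couple a further, linear, probe, similar to that of~\cite{FV}, to the system and study the completely positive map that the coupling induces. The probe is tuned to the degrees of freedom that are damped in the round trip. At first order in the coupling, positivity forces its effect on the register of $A$ to be a derivation. In a step loosely resembling the treatment of successive measurements in~\cite{FV}, we then compare the two orders in which a pair of probes can be coupled, and find that the components of the derivation commute. Whatever is lost in the round trip is therefore lost by dephasing with respect to observables that $A$ and $B$ share perfectly. When this holds for every pair of parties, $\psi$ must have the form~\eqref{eq:sots}.

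After some preliminaries, Section~\ref{sec:scheme} states the main theorem, proves that sums of triangle states can be harvested, and sets up the converse. The probe is constructed in Section~\ref{sec:probe} and applied in Section~\ref{sec:applic}. Section~\ref{sec:conc} contains concluding remarks, and three appendices supply proofs deferred from the text.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Background on quasi-free states}
We write $\Fc(H)$ for the symmetric Fock space over a complex Hilbert space $H$, $\Omega$ for its vacuum, $\Exp(v)$ for the exponential vectors, and $\Gamma$ and $d\Gamma$ for second quantisation. The Weyl operators are normalised by $W(f)\Omega=e^{-\|f\|^2/2}\Exp(if)$. `Unital and completely positive' is abbreviated to `ucp'.

A \emph{quasi-free tripartite system} consists of real subspaces $K_A,K_B,K_C$ of a complex Hilbert space, with $\Im\ip{f}{g}=0$ whenever $f$ and $g$ are taken from different subspaces. Its algebras are the commuting von Neumann algebras $M_X=W(K_X)''$, and its state $\omega$ is the Fock vacuum. By passing to the one-particle structure~\cite{KayWald}, one obtains such a system from any quasi-free state, pure or mixed, of a linear Bose field on a globally hyperbolic spacetime, together with any three causally disjoint regions. The same is true of a Gaussian state of a harmonic lattice and three disjoint sets of sites.

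\paragraph{Correlation operators}
Let $\omega$ be given by a faithful density matrix $\rho$ on $\Hc$, and let $L^2(\Hc)$ be the Hilbert--Schmidt class. For $x\in B(\Hc)$ and $\xi\in L^2(\Hc)$, set
\begin{equation}
\iota(x)=\rho^{1/4}x\rho^{1/4},\qquad \Delta^{is}\xi=\rho^{is}\xi\rho^{-is}.
\end{equation}
Then $\Delta^{-1/4}\iota(x)=x\rho^{1/2}$ and $\Delta^{1/4}\iota(x)=\rho^{1/2}x$, and so
\begin{equation}\label{eq:geom}
\|\iota(x)\|^2\le\omega(x^*x)^{1/2}\,\omega(xx^*)^{1/2}.
\end{equation}
If $\omega$ is a normal state on $\Hc_A\otimes\Hc_B$ with faithful marginals, its \emph{correlation operator} $\mathsf S:L^2(\Hc_B)\to L^2(\Hc_A)$ is defined by
\begin{equation}
\omega(x^*y)=\ip{\iota(x)}{\mathsf S\,\iota(y)},\qquad x\in B(\Hc_A),\ y\in B(\Hc_B).
\end{equation}
This is the Hilbert space form of the map of Accardi--Cecchini and Petz~\cite{AC,Petz}; its singular values were used to study local state conversion in~\cite{Beigi}. The Cauchy--Schwarz inequality gives $|\omega(x^*y)|\le\|\Delta^{\pm1/4}\iota(x)\|\,\|\Delta^{\pm1/4}\iota(y)\|$ for either sign, so $\mathsf S$ is a contraction by interpolation. It commutes with the taking of adjoints. Moreover, if $0\le y\le1$ then $\mathsf S\iota(y)=\iota(x_0)$ for some $0\le x_0\le 1$, because $x\mapsto\omega(xy)$ is positive and dominated by $\omega$.

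\paragraph{Finite systems and linear probes}
By a \emph{finite system} we mean finitely many bosonic modes in their Schr\"odinger representation on $\Hc$, with algebra $M=B(\Hc)$ and a faithful quasi-free state of zero mean. Such a system is a product of thermal oscillators. In the Araki--Woods representation~\cite{AW,EO} it is described by a finite-dimensional Hilbert space $H$, a conjugation $J$, and an invertible self-adjoint operator $k$ with $JkJ=-k$, and every such triple occurs. Namely, $L^2(\Hc)$ is identified with $\Fc(H)$ so that
\begin{equation}
\rho^{1/2}=\Omega,\qquad \xi^*=\Gamma(J)\xi,\qquad\Delta^{is}=\Gamma(e^{2iks}),
\end{equation}
while the Weyl operators act by left multiplication as the $W(f)$ with $f\in K=\{e^{-k/2}v:Jv=v\}$. Thus
\begin{equation}\label{eq:iotaW}
\iota(W(f))=e^{-\|f\|^2/2}\Exp(ie^{k/2}f).
\end{equation}
A linear map is called \emph{real} if it intertwines the conjugations. The following well-known construction of Gaussian channels, expressed in these variables, resembles the linear probe model of~\cite[\S\S4, 5]{FV}.

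\begin{lemma}\label{lem:linear}
Given two finite systems, let $V:H_1\to H_2$ be real, with $\|e^{-k_2/2}Ve^{k_1/2}\|\le1$. Then $V$ is a contraction, and there is a ucp map $\pi:M_1\to M_2$ with $\omega_2\circ\pi=\omega_1$ and $\iota(\pi(x))=\Gamma(V)\iota(x)$.
\end{lemma}
\begin{proof}
Conjugation gives $\|e^{k_2/2}Ve^{-k_1/2}\|\le1$, and interpolation gives $\|V\|\le1$. The contraction $U=e^{-k_2/2}Ve^{k_1/2}$ maps $K_1$ into $K_2$. As $f\mapsto Uf\oplus(1-U^*U)^{1/2}f$ is an isometry, the formula
\[
\Theta(W(f))=W(Uf)\otimes W\bigl((1-U^*U)^{1/2}f\bigr)
\]
extends to a normal homomorphism, which plays the part of a scattering morphism. Taking the vacuum expectation in the second factor yields a normal ucp map with $\pi(W(f))=e^{-(\|f\|^2-\|Uf\|^2)/2}W(Uf)$. Now use~\eqref{eq:iotaW}.
\end{proof}

Finally, let two finite systems $A$ and $B$ be in a joint quasi-free state, with two-point function $w$. Define $S:H_B\to H_A$ by $\ip{v}{Sv'}=w(e^{-k_A/2}v,e^{-k_B/2}v')$, extending $w$ sesquilinearly. The operator $S$ is real because the two systems commute, and~\eqref{eq:iotaW} shows that the correlation operator is $\Gamma(S)$. By the Cauchy--Schwarz inequality and conjugation, $\|e^{\pm k_A/2}Se^{\pm k_B/2}\|\le1$. Consequently $Q=SS^*$ satisfies
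\begin{equation}\label{eq:Q}
JQJ=Q,\qquad 0\le Q\le1,\qquad \|e^{-k_A/2}Qe^{k_A/2}\|\le1 .
\end{equation}

\section{General description of the harvesting scheme}\label{sec:scheme}

\subsection{Harvestable states}

In~\cite{FV}, a probe that is prepared in a state $\sigma$ and coupled to the field in a compact region determines a ucp map $\varepsilon_\sigma$ from probe observables to local observables of the field. Suppose that three independently prepared probes are coupled in causally disjoint regions, with causally factorising scattering morphisms. The rules for composing instruments in~\cite[\S3.3]{FV} then give $\omega(\varepsilon_{\sigma_A}(b_A)\varepsilon_{\sigma_B}(b_B)\varepsilon_{\sigma_C}(b_C))$ as the expectation value of a product of probe observables. We retain only this structure.

Let party $X$ have a register with algebra $N_X=B(\CC^{d_X})$. A \emph{harvesting scheme} consists of a quasi-free tripartite system and ucp maps $\Ec_X:N_X\to M_X$. Its output is the state
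\begin{equation}
x\otimes y\otimes z\longmapsto\omega\bigl(\Ec_A(x)\Ec_B(y)\Ec_C(z)\bigr).
\end{equation}
For a unit vector $\psi\in\CC^{d_A}\otimes\CC^{d_B}\otimes\CC^{d_C}$, let $\Phi(\psi)$ be the supremum, over all harvesting schemes, of the expectation value of $|\psi\rangle\langle\psi|$ in the output. We call $\psi$ \emph{harvestable} if $\Phi(\psi)=1$.

\begin{theorem}\label{thm:main}
A finite-dimensional pure tripartite state is harvestable if and only if it is a sum of triangle states.
\end{theorem}

For three qubits, a sum~\eqref{eq:sots} has either two terms, both product vectors, or a single term containing at most one entangled pair. This gives:

\begin{corollary}
A pure state of three qubits is harvestable if and only if it is a product across some cut, or is locally unitarily equivalent to $\sqrt p\,|000\rangle+\sqrt{1-p}\,|111\rangle$ for some $p$. In particular, $\Phi(\psi)<1$ for the $W$ state $\psi=(|100\rangle+|010\rangle+|001\rangle)/\sqrt3$.
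\end{corollary}

Recall from~\cite{vLSW} that a state $\omega$ of commuting algebras $M_X$ is \emph{embezzling} if, for any pure states $\phi$ and $\psi$ of finite-dimensional registers, products of unitaries $u_X\in M_X\otimes N_X$ bring $\omega\otimes\phi$ arbitrarily close to $\omega\otimes\psi$ in norm. Taking $\phi=|0\cdots0\rangle$ and $\Ec_X(x)=\langle0|u_X^*(1\otimes x)u_X|0\rangle$, one could then harvest the $W$ state.

\begin{corollary}\label{cor:embezzle}
No quasi-free state of a linear Bose field is embezzling for three or more parties, on any globally hyperbolic spacetime and for any causally disjoint regions. The same holds for Gaussian states of harmonic lattices, for any partition of the sites.
\end{corollary}

\subsection{Harvesting a sum of triangle states}

We first prove sufficiency in Theorem~\ref{thm:main}. Tensor products of harvestable states are harvestable, as is any pure state that can be approximated by applying local channels to harvestable states. For a probability distribution $P$, write $|P\rangle=\sum_n\sqrt{P(n)}\,|nnn\rangle$.

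\paragraph{Biased bits} Give each party two modes and consider the Gaussian wave function
\begin{equation}
e^{-\pi|x_A|^2/2}\,\chi(x_B-x_A)\,\chi(x_C-x_A),\qquad x_A,x_B,x_C\in\RR^2,
\end{equation}
where $\chi$ is a normalised Gaussian. In the manner of~\cite{GKP}, tile the plane by squares of area $\delta$ and split each position into the label of its square and a position within the square. If $\delta$ is small and $\chi$ is much narrower than the squares, the state is close to the tensor product of $|P\rangle$ with a state of the positions within the squares, where $P(n)$ is the integral of $e^{-\pi|x|^2}$ over the $n$th square. Number the squares in order of distance from the origin. Then the $\ell^1$-distance from $P$ to the geometric distribution with ratio $e^{-\delta}$ tends to zero with $\delta$. The binary digits of a geometric variable are independent, the $j$th having odds $e^{-2^j\delta}$. Taking $\delta=2^{-j}\log(1/a)$ and $j\to\infty$, we see that $|P_a\rangle$ is harvestable, where $P_a$ is the distribution of a bit with any odds $a\in(0,1)$.

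\paragraph{General distributions} Let $(p_\kappa)$ be a finite distribution with positive entries, and choose integers $j_\kappa$ with $ap_\kappa<a^{j_\kappa}\le p_\kappa$. Under $P_a^{\otimes m}$, a string with $j$ ones has probability $ca^j$, where $c=(1+a)^{-m}$. Let $w_j$ be the total probability of these strings, so that their number is $w_j/(ca^j)$. Compare them with the pairs $(\kappa,y)$ in which $y$ is a string with $j-j_\kappa$ ones. Each such pair has probability at least $ca^j$ under $p\otimes P_a^{\otimes m}$, and there are $\sum_\kappa a^{j_\kappa}w_{j-j_\kappa}/(ca^j)$ of them. As $m\to\infty$ we have $w_{j-j_\kappa}/w_j\to1$ uniformly over the typical range of $j$, so a fraction at least $a-o(1)$ of the strings can be matched injectively with pairs. Let each party apply this relabelling, sending unmatched strings to spare labels. The result has overlap at least $a-o(1)$ with $|p\rangle\otimes|P_a\rangle^{\otimes m}$. Letting $a\to1$ shows that $|p\rangle$ is harvestable.

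\paragraph{The general case} The same argument with two parties produces every bipartite pure state, including the embezzling states of~\cite{vDH}. The parties therefore harvest $|p\rangle$ and one such state for each pair. Controlled on $\kappa$, each pair then embezzles $\phi^\kappa_{XY}$, changing the vector from which it is drawn by an arbitrarily small amount in norm. This yields~\eqref{eq:sots}.

Only finitely many modes are used at any given accuracy. They can be found in any three causally disjoint open regions of a Klein--Gordon field, and their Gaussian state extends to a quasi-free state of the field, because a finite-dimensional symplectic subspace is a direct summand of the solution space.

\subsection{An algebraic criterion}

We turn to necessity. Restricting each register to the support of its marginal, which does not affect harvestability, we may assume that the marginals $r_X$ of $\psi$ are faithful. We identify $N_X$ with $L^2(\CC^{d_X})$ by $x\mapsto r_X^{1/4}xr_X^{1/4}$, so that the correlation operators of $\psi$ become unital positive maps $s_{XY}:N_Y\to N_X$. Each is completely positive up to a transposition. The \emph{round trip}
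\begin{equation}
q_{XY}=s_{XY}s_{YX}:N_X\to N_X
\end{equation}
is therefore ucp and state-preserving, and it is a positive contraction for the inner product just introduced. Let $R_{XY}$ be its range and $F_{XY}$ its space of fixed points. The following is proved in Appendix~\ref{appx:triangle}.

\begin{proposition}\label{prop:criterion}
Suppose, for each ordered pair of parties, that
\begin{itemize}
\item[(i)] $R_{XY}$ is an algebra, and
\item[(ii)] every element of $R_{XY}$ that commutes with $F_{XY}$ belongs to $F_{XY}$.
\end{itemize}
Then $\psi$ is a sum of triangle states.
\end{proposition}

It remains to establish (i) and (ii) for a harvestable $\psi$. By symmetry it is enough to treat the pair $(A,B)$, and we write $N,r,q,R,F$ for $N_A,r_A,q_{AB},R_{AB},F_{AB}$. We also set $\alpha_s(x)=r^{is}xr^{-is}$.

\subsection{The limit of perfect harvesting}

The first step is a routine approximation, carried out in Appendix~\ref{appx:finite}.

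\begin{lemma}\label{lem:finite}
If $\psi$ is harvestable, there is a sequence of triples of finite systems, with joint quasi-free states $\rho_{ABC}$ and factorisations $\Hc_X=\CC^{d_X}\otimes\Hc^c_X$, such that
\begin{equation}\label{eq:product}
\bigl\|\rho_{ABC}-|\psi\rangle\langle\psi|\otimes\rho^c_{ABC}\bigr\|_1\longrightarrow0,
\end{equation}
where $\rho^c_{ABC}$ is the partial trace of $\rho_{ABC}$ over the registers.
\end{lemma}

The factorisations need not bear any relation to the modes, and the number of modes is not bounded. We therefore fix a free ultrafilter and take all limits in the sequence index $n$ along it. For a sequence of Hilbert spaces $\Kc$, the ultraproduct $[\Kc]$ is the Hilbert space of bounded sequences of vectors modulo null sequences. From now on the index $n$ is mostly suppressed, `bounded' means uniformly bounded in $n$, and bounded operators act termwise. Equations between vectors or numbers are understood in the limit, \emph{which is taken before any other limit}. The symbol $\lesssim$ hides constants independent of $n$.

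Let $(H,J,k)$, $M$ and $\rho$ describe the finite system of party $A$, and write $M=N\otimes M^c$, $\tilde\rho=r\otimes\rho^c_A$ and $\Fc^c=L^2(\Hc^c_A)$. Then
\begin{equation}
\Fc:=\Fc(H)=N\otimes\Fc^c,
\end{equation}
and $[\Fc\otimes\Kc]=N\otimes[\Fc^c\otimes\Kc]$ is an $N$-bimodule under multiplication in the first factor. Let $Q$ be as in~\eqref{eq:Q}, and let $Q^c=\mathsf S^c\mathsf S^{c*}$, where $\mathsf S^c$ is the correlation operator of $\rho^c_{AB}$.

We will adjoin auxiliary finite systems $P$, uncorrelated with the others and also depending on $n$. The symbols $\omega$, $\tilde\rho$, $\iota$, $\Delta$ and $\Delta^c$ (the modular operator of $\rho^c_A$) then include $P$, while $\Gamma(Q)$ and $Q^c$ act trivially on it. A vector in $[\Fc\otimes\Fc_P]$ is \emph{regular} if it is a limit of vectors $\iota(b)$ with $b\in M\otimes M_P$ bounded, and similarly with $\Fc^c$ and $M^c$ in place of $\Fc$ and $M$. Since $\|\Delta^{\pm1/4}\iota(b)\|\le\|b\|$, the group $\Delta^{is}$ is strongly continuous on regular vectors, and bounded continuous functions of its generator act termwise.

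\begin{lemma}\label{lem:factor}
For bounded $b$ one has $\iota(b)=\tilde\rho^{1/4}b\tilde\rho^{1/4}$, and hence $\iota(xby)=x\,\iota(b)\,y$ for $x,y\in N$. On regular vectors,
\begin{equation}\label{eq:factor}
\Delta^{is}=\alpha_s\otimes(\Delta^c)^{is},\qquad\Gamma(Q)=q\otimes Q^c .
\end{equation}
\end{lemma}
\begin{proof}
By~\eqref{eq:product} and the Powers--St\o rmer inequality, $\|\rho^{1/2}-\tilde\rho^{1/2}\|_2\to0$. If $f$ is H\"older continuous of order $1/2$, then $\|f(a)-f(b)\|_4\le c_f\|a-b\|_2^{1/2}$ in Schatten norms, for all self-adjoint $a$ and $b$~\cite{AP}. Taking $f(t)=|t|^{1/2+2is}$ gives $\|\rho^{1/4+is}-\tilde\rho^{1/4+is}\|_4\to0$. H\"older's inequality now proves everything except the last identity.

For that, give party $B$ the canonical purification of $P$. This tensors the correlation operators of the two states in~\eqref{eq:product} with the same unitary; call the results $\mathsf S$ and $\tilde{\mathsf S}$. If $0\le y\le1$, then $\mathsf S\iota(y)=\iota(x_0)$ and $\tilde{\mathsf S}\iota(y)=\iota(x_1)$ with $0\le x_0,x_1\le1$. Put $x=x_0-x_1$. Then $\|\iota(x)\|^2$ is the difference between the expectation values of $xy$ in the two states, which vanishes. Thus $\mathsf S$ and $\tilde{\mathsf S}$ agree on regular vectors and preserve regularity. The same applies to their adjoints, and hence to $\mathsf S\mathsf S^*$ and $\tilde{\mathsf S}\tilde{\mathsf S}^*$.
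\end{proof}

\section{A probe adapted to the round trip}\label{sec:probe}

We now construct a linear probe that responds to the modes of $A$ in proportion to the loss $L=1-Q$ that they suffer in the round trip. It is a mathematical device and need not be available to the experimenters. If $L$ commuted with $k$, a beam splitter with reflectivity proportional to $L$ would serve. In general, we must first average over the modular group.

\paragraph{The noise operator}
For an operator $Y$ on $H$, write $Y(s)=e^{2iks}Ye^{-2iks}$. By~\eqref{eq:Q}, $U=e^{-k/2}Qe^{k/2}$ is a contraction, so $\mu=2-U-U^*$ is positive; it is also real. In an eigenbasis of $k$ we have $\mu_{ab}=2\cosh((k_a-k_b)/2)L_{ab}$. Since $p(s)=2/\cosh(2\pi s)$ has Fourier transform $\int p(s)e^{isx}ds=1/\cosh(x/4)$, it follows that
\begin{equation}\label{eq:poisson}
L=\frac12\int p(s)\mu(s)\,ds,\qquad\text{and hence}\qquad L(s)\le e^{2\pi|s|}L .
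\end{equation}
Next let $g(s)=(2/\pi)^{1/2}e^{-2s^2}$ and $\gamma(x)=(2/\pi)^{1/4}e^{-x^2}$, and define
\begin{equation}
\overline Y=\int g(s)Y(s)\,ds=\int\gamma(k-\nu)\,Y\,\gamma(k-\nu)\,d\nu .
\end{equation}
Both integrals multiply $Y_{ab}$ by $e^{-(k_a-k_b)^2/2}$. By~\eqref{eq:poisson}, $\overline L\lesssim L$ and $\overline\mu\lesssim L$.

\paragraph{The coupling}
For $j\in\ZZ+\frac12$ let $\mu_j=\int_{j-1/2}^{j+1/2}\gamma(k-\nu)\mu\gamma(k-\nu)\,d\nu$, so that $J\mu_jJ=\mu_{-j}$ and $\sum_j\mu_j=\overline\mu$. For each $n$ choose a finite symmetric set $I$ with $\sum_{j\in I}\mu_j\ge\overline\mu/2$. The probe $P$ is the finite system with $H_P=\bigoplus_{j\in I}H$, $(J_Pw)_j=Jw_{-j}$ and $(k_Pw)_j=jw_j$. Define the real map
\begin{equation}
T:H\to H_P,\qquad (Tv)_j=\tfrac12\mu_j^{1/2}v,
\end{equation}
which obeys $\overline\mu/8\le T^*T\le\overline\mu/4$. Using $\gamma(x)e^{x/2}=e^{1/16}\gamma(x-\frac14)$, we find
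\begin{equation}
\|e^{-k_P/2}Te^{k/2}v\|^2\le\frac{e^{1/2}}4\int\|\mu^{1/2}\gamma(k-\nu)e^{(k-\nu)/2}v\|^2d\nu=\frac{e^{5/8}}4\ip{v}{\overline\mu v}\le\frac12\ip{v}{\overline\mu v}.
\end{equation}
For $0<t\le\frac12$ set $V_t=1-t\overline L$, a real positive contraction. As $\overline U$ is a contraction, $\|(1-\overline U)v\|^2\le\ip{v}{\overline\mu v}$, and therefore
\begin{equation}
\|e^{-k/2}V_te^{k/2}v\|^2=\|v-t(1-\overline U)v\|^2\le\|v\|^2-\frac t2\ip{v}{\overline\mu v}.
\end{equation}
Lemma~\ref{lem:linear} thus applies to $v\mapsto V_tv\oplus\theta\sqrt t\,Tv$ for every $\theta\in[-1,1]$. We obtain state-preserving ucp maps $\pi_{t,\theta}:M\to M\otimes M_P$ with
\begin{equation}\label{eq:pi}
\iota(\pi_{t,\theta}(x))=\sum_{m\ge0}\theta^mP_m\Gc_t\,\iota(x),\qquad\Gc_t=\Gamma(V_t\oplus\sqrt t\,T),
\end{equation}
where $P_m$ projects onto the $m$-particle subspace of $\Fc_P$. We write $\pi_t=\pi_{t,1}$.

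\paragraph{Weak coupling}
Let $\Lc=d\Gamma(L)$, and let $E_\ell$ be its spectral projection for $[0,\ell]$. Define $\nabla$, from $\Fc$ to $\Fc\otimes H$, by $\nabla\Exp(v)=\Exp(v)\otimes L^{1/2}v$, so that $\nabla^*\nabla=\Lc$. For $\zeta\in[\Fc\otimes\Kc]$, with any spectator space $\Kc$, let $\en(\zeta)$ be the infimum of $\lim\|\nabla\zeta_n\|^2$ over all sequences $(\zeta_n)$ representing $\zeta$. We call $\zeta$ \emph{smooth} if $\en(\zeta)<\infty$. By~\eqref{eq:poisson},
\begin{equation}\label{eq:harnack}
\en(\Delta^{is}\zeta)\le e^{2\pi|s|}\en(\zeta),
\end{equation}
and we call $\zeta$ \emph{uniformly smooth} if the left-hand side is bounded in $s$. Finally, since $T^*T\lesssim L$, we can write $T=\Lambda L^{1/2}$ with $\Lambda$ bounded and vanishing on $\ker L$. The next three lemmas are proved in Appendix~\ref{appx:weak}.

\begin{lemma}\label{lem:gradient}
(a) If $\zeta$ is smooth, the infimum is attained, and $D\zeta=(\nabla\zeta_n)$ is the same for every minimising representative. The map $D$ is linear and $D\Gamma(Q)=(\Gamma(Q)\otimes Q)D$. Any representative in the range of some $E_\ell$ is minimising.

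(b) $\zeta$ is smooth if and only if $\ip{\zeta}{(1-\Gamma(1-tL))\zeta}=O(t)$ as $t\to0$.

(c) If $\Gamma(Q)\zeta=\lambda\zeta$ with $\lambda>0$, then $E_\ell\zeta=\zeta$ for all $\ell>-\log\lambda$. Moreover, $\en(\zeta)=0$ if and only if $\Gamma(Q)\zeta=\zeta$.
\end{lemma}

\begin{lemma}\label{lem:weak}
If $\zeta$ is smooth, then $\|\Gc_t\zeta-\zeta\otimes\Omega\|^2\lesssim t\,\en(\zeta)$ and, as $t\to0$,
\begin{equation}
P_0\Gc_t\zeta=\zeta\otimes\Omega+o(\sqrt t),\qquad P_1\Gc_t\zeta=\sqrt t\,\Lambda D\zeta+o(\sqrt t).
\end{equation}
\end{lemma}

Thus $\Lambda D\zeta$ is the first order response of the probe. The third lemma says that the modular averaging has not discarded any information that we need.

\begin{lemma}\label{lem:visible}
Each space $[\Kc\otimes H]$ has a closed subspace, whose elements we call \emph{visible}, on which $\Lambda$ is injective. Bounded maps acting on $\Kc$ alone preserve visibility, and $D\zeta$ is visible whenever $\zeta$ is uniformly smooth.
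\end{lemma}

\section{Application of the probe to the harvested state}\label{sec:applic}

\subsection{The induced derivation}

Let $\Dc$ be the set of $x\in N$ for which $\iota(x)$ is smooth, and define
\begin{equation}
\eta(x)=D\iota(x)\in N\otimes\Vc,\qquad\Vc=[\Fc^c\otimes H].
\end{equation}
We show that $\Dc$ is an algebra and $\eta$ a derivation. The relation between Dirichlet forms and derivations that lies behind this is familiar from~\cite{DL,CS,VW}. A separate argument is needed here because the register observables are smooth only after the limit in $n$ has been taken.

We use the following notation. Let $\pi$ be a state-preserving ucp map from an algebra to itself, or to its tensor product with a probe. Write $\pi(b)=\mathsf V^*\hat\pi(b)\mathsf V$ in Stinespring form and put $\dd b=\hat\pi(b)\mathsf V-\mathsf Vb$. Then
\begin{equation}\label{eq:KS}
(\dd b)^*\dd b=\pi(b^*b)-\pi(b^*)b-b^*\pi(b)+b^*b ,
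\end{equation}
whose expectation value is $|b|_\pi^2:=2\Re\omega(b^*(b-\pi(b)))$. If $b$ and $\hat b=\tilde\rho^{-1/2}b\tilde\rho^{1/2}$ are bounded, then~\eqref{eq:product} and Lemma~\ref{lem:factor} give
\begin{equation}\label{eq:defect}
|b|_\pi^2=2\Re\ip{\iota(\hat b)}{\iota(b)-\iota(\pi(b))}.
\end{equation}

\begin{lemma}
$\Dc$ is a unital $*$-algebra that contains $R$ and is invariant under $\alpha_s$. For $x\in\Dc$, the vector $\eta(x)$ is visible.
\end{lemma}
\begin{proof}
The space $\Dc$ is self-adjoint because $L$ is real. It contains $R$ by~\eqref{eq:factor} and Lemma~\ref{lem:gradient}(c), and is invariant by~\eqref{eq:factor} and~\eqref{eq:harnack}. As it is finite-dimensional, its elements give uniformly smooth vectors, and Lemma~\ref{lem:visible} applies.

To treat products, let $\pi$ be the map on $M$ that Lemma~\ref{lem:linear} associates with $1-tL=(1-t)+tQ$. If $x\in N$ is an eigenvector of the group $\alpha_s$, then $\hat x$ is a positive multiple of $x$. By~\eqref{eq:defect} and Lemma~\ref{lem:gradient}(b), such an $x$ belongs to $\Dc$ if and only if $|x|_\pi=O(\sqrt t)$. Now $\dd(xy)=\hat\pi(x)\dd y+(\dd x)y$ and $y\tilde\rho y^*\lesssim\tilde\rho$, so $|xy|_\pi\lesssim|x|_\pi+|y|_\pi$ with a constant independent of $t$. Since $\Dc$ is spanned by eigenvectors, and nonzero products of eigenvectors are eigenvectors, $\Dc$ is an algebra.
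\end{proof}

\begin{proposition}\label{prop:derivation}
For all $x,y\in\Dc$:

(a) $\eta(xy)=\eta(x)y+x\eta(y)$;

(b) $\Lambda\eta(x)$ is regular and lies in the domains of $\Delta^{\pm1/4}$;

(c) $\Gamma(Q)\eta(x)=(q\otimes Q^c)\eta(x)$.
\end{proposition}
\begin{proof}
(a) Apply $\iota$ to~\eqref{eq:KS}, with $b=x$ and $\pi=\pi_{t,\theta}$. By~\eqref{eq:pi} and Lemma~\ref{lem:factor}, the result is $\sum_m\theta^m\xi_m$ with $\xi_m$ in the range of $P_m$. Lemma~\ref{lem:weak} gives
\[
\sum_m\|\xi_m\|^2=O(t),\qquad\xi_0=o(\sqrt t),\qquad\xi_1=\sqrt t\,\Lambda\Xi+o(\sqrt t),
\]
where $\Xi=\eta(x^*x)-\eta(x^*)x-x^*\eta(x)$. The vectors obtained for $\theta$ and $-\theta$ are represented by positive Hilbert--Schmidt operators, so their inner product is nonnegative. Hence
\[
\theta^2\|\xi_1\|^2\le\|\xi_0\|^2+\theta^4\sum_{m\ge2}\|\xi_m\|^2 .
\]
Dividing by $\theta^2t$, and letting first $t$ and then $\theta$ tend to zero, we obtain $\Lambda\Xi=0$. As $\Xi$ is visible, it vanishes, and polarisation gives (a).

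(b) The vector $P_1\Gc_t\iota(x)$ is the derivative of~\eqref{eq:pi} at $\theta=0$ and is therefore regular. Furthermore,
\[
\|\Delta^{-1/4}P_1\Gc_t\iota(x)\|=\|P_1(\pi_t(x)-x)\Omega\|\le|x|_{\pi_t}=O(\sqrt t).
\]
The last estimate follows from~\eqref{eq:defect} and the Cauchy--Schwarz inequality, because $\hat x\in\Dc$ and $0\le1-\Gamma(V_t)\lesssim t\Lc$. Applied to $x^*$, it gives the same bound with $\Delta^{1/4}$. Dividing by $\sqrt t$ and letting $t\to0$ proves (b).

(c) By (b) and~\eqref{eq:factor}, the difference between the two sides is annihilated by $\Lambda$. It is visible, and so it is zero.
\end{proof}

\subsection{Compatibility with the round trip}

Let $R_\lambda$ be the eigenspace of $q$ with eigenvalue $\lambda$, which is closed under adjoints. Let $\tilde Q=Q^c\otimes Q$, a positive contraction on $\Vc$. For $y\in R_\lambda$ with $\lambda>0$, Lemma~\ref{lem:gradient}(a) and Proposition~\ref{prop:derivation}(c) give
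\begin{equation}
(q\otimes\tilde Q)\eta(y)=\lambda\eta(y).
\end{equation}
The component of $\eta(y)$ in $R_{\lambda'}\otimes\Vc$ therefore vanishes if $\lambda'<\lambda$, and otherwise lies in the eigenspace of $\tilde Q$ with eigenvalue $\lambda/\lambda'$.

We claim that only $\lambda'=\lambda$ occurs. Let $v\in\Vc$ be orthogonal to the fixed vectors of $\tilde Q$. Taking the partial inner product of $\eta$ with $v$ yields a derivation $\partial:\Dc\to N$ which maps each $R_\lambda$, $\lambda>0$, into $\bigoplus_{\lambda'>\lambda}R_{\lambda'}$. Derivations of a finite-dimensional $C^*$-algebra into a bimodule are inner, so $\partial=[c,\cdot\,]$ for some $c\in N$. Taking adjoints shows that $[c^*,\cdot\,]$ raises eigenvalues in the same way. The two maps $[c\pm c^*,\cdot\,]$ thus leave $R$ invariant and are nilpotent on it. They are also diagonalisable, so they vanish on $R$, and so does $\partial$. This proves the claim.

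We may now write
\begin{equation}\label{eq:eta}
\eta(y)=\sum_j\partial_j(y)\otimes v_j\qquad(y\in R),
\end{equation}
where the sum is finite, the maps $\partial_j:R\to R$ are linearly independent, and the $v_j$ form a basis for the span of the components of the vectors $\eta(y)$. The $v_j$ are visible. They are fixed by $\tilde Q$, and hence by $Q^c$ and $Q$ separately.

\begin{proposition}\label{prop:algebra}
$R$ is a $*$-algebra, and $\partial_j=[c_j,\cdot\,]$ with $c_j\in R$.
\end{proposition}
\begin{proof}
Let $x$ belong to the algebra generated by $R$. By~\eqref{eq:eta} and the Leibniz rule, the components of $\eta(x)$ lie in the span of the $v_j$, which are annihilated by $L$. A minimising representative $(\zeta_n)$ of $\iota(x)$ therefore has $\ip{\zeta_n}{d\Gamma(L^2)\zeta_n}\to0$. Let $\Pi$ be the second quantisation of the spectral projection of $L$ for $[0,\frac12]$. Since $1-\Pi\le4\,d\Gamma(L^2)$, we have $\iota(x)=\lim_{\ell\to\infty}\Pi E_\ell\,\iota(x)$. On the range of $\Pi E_\ell$, however, $\Gamma(Q)\ge e^{-2\ell}$. Hence $\iota(x)$ is orthogonal to $\ker\Gamma(Q)$, so $x$ is orthogonal to $\ker q$ and belongs to $R$. The $\partial_j$ are then derivations of $R$, and are inner.
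\end{proof}

\subsection{Successive probes}

To determine the $c_j$ we couple a second copy of the probe, distinguishing the copies by superscripts $(1)$ and $(2)$. The observables of the first probe will be treated as part of the system seen by the second.

\paragraph{Unaffected observables}
Let $\Uc$ be the space of regular vectors in $[\Fc^c\otimes\Fc_P]$ that are fixed by $Q^c$. The vectors $u_j=\Lambda v_j$ are linearly independent by Lemma~\ref{lem:visible}. By Proposition~\ref{prop:derivation}(b), they belong to $\Uc$ and to the domains of $(\Delta^c)^{\pm1/4}$.

A regular vector $u$ lies in $\Uc$ if and only if $\en(1\otimes u)=0$, so~\eqref{eq:harnack} shows that $\Uc$ is invariant under $(\Delta^c)^{is}$. If $y\in R_\lambda$ and $u\in\Uc$, then $y\otimes u$ is an eigenvector of $\Gamma(Q)$ with eigenvalue $\lambda$. Hence $D$ is bounded on $R\otimes\Uc$, by Lemma~\ref{lem:gradient}(c). By~\eqref{eq:harnack} it is also bounded on each $\alpha_s(R)\otimes\Uc$. Finitely many of the spaces $\alpha_s(R)$ span them all, so the vectors in $R\otimes\Uc$ are uniformly smooth.

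Let $\Zc$ consist of the Gaussian averages, over the modular group of $\tilde\rho$, of bounded $z\in M^c\otimes M_P$ with $\iota(z)\in\Uc$. This set is closed under adjoints, and its elements have bounded continuations to imaginary modular time. We note that $\iota(\Zc)$ is dense in $\Uc$. Indeed, $Q^c$ preserves the set of $\iota(z)$ with $0\le z\le1$. Applying $(Q^c)^m$, with $m$ growing sufficiently slowly with $n$, shows that the projection onto its fixed vectors does so too, and a narrow Gaussian average changes a regular vector only slightly. Because Gaussian averaging is bounded into the graph norms of $(\Delta^c)^{\pm1/4}$, each $u_j$ can be approximated from $\iota(\Zc)$ in both of these norms.

Now let $z\in\Zc$ involve the first probe, and let $\pi=\pi_t\otimes\mathrm{id}$ couple the second. By Lemma~\ref{lem:weak}, $\iota(\pi(z))=\iota(z)$, so $|z|_\pi=0$ by~\eqref{eq:defect}, and likewise $|z^*|_\pi=0$. For $y\in R$ we have $\pi(yz)-\pi(y)z=\mathsf V^*\hat\pi(y)\dd z$. This identity, its adjoint with $y^*$ and $z^*$ in place of $y$ and $z$, and~\eqref{eq:geom} give
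\begin{equation}
\iota(\pi(yz))=\iota(\pi(y)z)=\iota(z\pi(y)).
\end{equation}
Let $\mathsf L_z$ and $\mathsf R_z$ be the bounded operators $\iota(b)\mapsto\iota(zb)$ and $\iota(b)\mapsto\iota(bz)$. They do not act on $N$ or on the second probe. Extracting the first order response by Lemma~\ref{lem:weak}, we obtain
\begin{equation}\label{eq:second}
\Lambda D(y\otimes u)=\sum_a\partial_a(y)\otimes m_a(u)
\end{equation}
for $u=\iota(z)$, where
\begin{equation}\label{eq:leftright}
m_a(\iota(z))=\mathsf L_zu_a^{(2)}=\mathsf R_zu_a^{(2)} .
\end{equation}
As the $\partial_a$ are linearly independent and $D$ is bounded on $R\otimes\Uc$, the $m_a$ extend to bounded linear maps on $\Uc$, and~\eqref{eq:second} holds for all $u\in\Uc$.

\paragraph{Exchanging the probes}
Let $\Sigma$ be the unitary that exchanges the two probes.

\begin{lemma}\label{lem:flip}
$\Sigma\,m_j(u_a)=m_a(u_j)$ for all $a$ and $j$.
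\end{lemma}
\begin{proof}
Choose $z_h,z'_l\in\Zc$ with $\iota(z_h)\to u_j$ and $\iota(z'_l)\to u_a$ in the graph norms of $(\Delta^c)^{\pm1/4}$. Using the two expressions in~\eqref{eq:leftright} in turn,
\[
m_a(u_j)=\lim_h\lim_l\iota\bigl(z_h^{(1)}z_l'^{(2)}\bigr),\qquad\Sigma\,m_j(u_a)=\lim_l\lim_h\iota\bigl(z_h^{(1)}z_l'^{(2)}\bigr).
\]
Both vectors are regular, so it suffices to compare their inner products with $\iota(b)$ for bounded $b$. But
\[
\ip{\iota(b)}{\iota(zz')}=\Tr\bigl(b^*\,(\tilde\rho^{1/2}z)\,(z'\tilde\rho^{1/2})\bigr)
\]
is jointly continuous in $(\Delta^c)^{1/4}\iota(z)$ and $(\Delta^c)^{-1/4}\iota(z')$, so the iterated limits agree.
\end{proof}

For $y\in R$, the vector $\iota(y)$ has a representative in the range of some $E_\ell$, and $\nabla$ preserves this range. By Lemma~\ref{lem:gradient}(a), the joint response $\Lambda D\Lambda D\iota(y)$ may therefore be computed termwise. It is invariant under $\Sigma$, because annihilation operators commute: at this order it does not matter which probe is coupled first. On the other hand, by~\eqref{eq:eta} and~\eqref{eq:second} it equals $\sum_{a,j}\partial_a\partial_j(y)\otimes m_a(u_j)$. Lemma~\ref{lem:flip} now gives
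\begin{equation}
\sum_{a,j}\bigl[[c_a,c_j],y\bigr]\otimes m_a(u_j)=0\qquad(y\in R).
\end{equation}
A linear combination of commutators in a finite-dimensional $C^*$-algebra is central only if it vanishes. Consequently
\begin{equation}
\Lambda D\Bigl(\sum_jc_j\otimes u_j\Bigr)=\sum_{a,j}[c_a,c_j]\otimes m_a(u_j)=0 .
\end{equation}
The vector $\sum_jc_j\otimes u_j$ is uniformly smooth, so it is annihilated by $D$ (Lemma~\ref{lem:visible}) and fixed by $\Gamma(Q)$ (Lemma~\ref{lem:gradient}(c)). By~\eqref{eq:factor} and the linear independence of the $u_j$, it follows that $q(c_j)=c_j$ for every $j$.

If $y\in R$ commutes with $F$, it therefore commutes with every $c_j$. Then $\eta(y)=0$ by~\eqref{eq:eta}, and $q(y)=y$ by Lemma~\ref{lem:gradient}(c). We have shown:

\begin{proposition}\label{prop:fixed}
Every element of $R$ that commutes with $F$ belongs to $F$.
\end{proposition}

Propositions~\ref{prop:algebra} and~\ref{prop:fixed} supply the hypotheses of Proposition~\ref{prop:criterion}, and the proof of Theorem~\ref{thm:main} is complete.

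\section{Conclusions}\label{sec:conc}

We have determined the finite-dimensional pure states that three parties can harvest from bosonic quasi-free states without communication. They are built from bipartite entanglement and a coherently shared label. For any other target there is an error that cannot be removed by strengthening the couplings, refining the regions, curving the spacetime or squeezing the field. The universality of bipartite embezzlement in these theories therefore has no counterpart for three or more parties.

The system--probe description of measurement entered in formulating the problem, and an auxiliary linear probe was used in solving it. The decisive facts were that a finite-dimensional register responds to a linear probe through commutators, and that two linear probes respond in the same way whichever is coupled first.

Several questions remain. Our use of an ultraproduct gives no value for $\Phi(\psi)$, and it would be interesting to compute it for the $W$ state. For four or more parties, Theorem~\ref{thm:main} constrains every grouping into three, but we do not know whether these constraints are sufficient. For Fermi fields the derivations would be graded, and Section~\ref{sec:applic} does not apply as it stands. Finally, a fidelity exceeding $\Phi(\psi)$ would certify that the source was not a bosonic quasi-free state. One may ask whether an interacting vacuum can provide such a source.

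\appendix

\section{Sums of triangle states}\label{appx:triangle}

We prove Proposition~\ref{prop:criterion}. Here $\omega$ denotes the state defined by $\psi$, and $X,Y,Z$ are the parties in any order.

As $q_{XY}$ is ucp with a faithful invariant state, $F_{XY}$ is a unital $*$-algebra and $q_{XY}$ is an $F_{XY}$-bimodule map. The powers of $q_{XY}$ converge to a state-preserving conditional expectation onto $F_{XY}$, so this algebra is invariant under the modular group~\cite{Takesaki}. Call a projection in $N_X$ \emph{stationary} if it commutes with $r_X$. On an invariant unital $*$-subalgebra the modular group is inner, so the identity is a sum of stationary minimal projections of that subalgebra.

\begin{lemma}\label{lem:mirror}
Let $e\in F_{XY}$ be a stationary projection. Then $e'=s_{YX}(e)$ is a stationary projection in $F_{YX}$, and $e\psi=e'\psi$. Moreover, $e$ commutes with $R_{XZ}$.
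\end{lemma}
\begin{proof}
Clearly $e'\in F_{YX}$ and $0\le e'\le1$. Also $\omega(e')=\omega(e)$ and $\omega(ee')=\|\iota(e)\|^2=\omega(e)$. Hence $\|e\psi-e'\psi\|^2=\omega(e'^2)-\omega(e')\le0$, which shows both that $e\psi=e'\psi$ and that $e'$ is a projection. For $y\in N_Y$ we have $\omega(e'y)=\omega(ey)=\omega(ye')$, so $e'$ is stationary. Finally, for $x\in N_X$ and $z\in N_Z$,
\[
\omega(ex(1-e)z)=\omega(x(1-e)ze')=\omega(x(1-e)ze)=0 .
\]
Thus $(1-e)s_{XZ}(z)e=0$ for all $z$, and the last claim follows on taking adjoints.
\end{proof}

Resolve the identity into stationary minimal projections $f$ of $F_{CA}\cap F_{CB}$. By the lemma they commute with $R_{CB}$, so they are central in this intersection and span it. The lemma also gives stationary projections $f_A\in F_{AC}$ and $f_B\in F_{BC}$ with $f_A\psi=f\psi=f_B\psi$. This equation implies $s_{AB}(f_B)=f_A$ and $s_{BA}(f_A)=f_B$, so $f_A$ lies in $F_{AB}$, where it is central by the lemma. The $f_A$ sum to the identity, as do the $f_B$. It therefore suffices to show that each $f\psi$ is a product of three bipartite vectors.

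Resolve the identity into stationary minimal projections $e$ of $F_{AB}$. Each lies under exactly one $f_A$. Since $e$ commutes with $F_{AC}$, so does $q_{AC}(e)$, which is then fixed by $q_{AC}$, by hypothesis (ii). As $\ker q_{AC}=\ker s_{CA}$, it follows that $s_{CA}(e)=s_{CA}q_{AC}(e)$, so $s_{CA}(e)\in F_{CA}$. In the same way $s_{CB}(e')\in F_{CB}$. These two elements coincide, because $e\psi=e'\psi$. Hence $s_{CA}(e)$ is a linear combination of the $f$, and so a multiple of the one with $e\le f_A$. In other words, the normalised vectors $\psi_e\propto e\psi$ with $e\le f_A$ all have the same marginal on $C$.

Next, $eR_{AB}e=\CC e$. To see this, let $e_{ij}$ be matrix units for the simple summand of $F_{AB}$ containing $e=e_{11}$. If $x\in eR_{AB}e$, then $\sum_ie_{i1}xe_{1i}$ lies in $R_{AB}$ and commutes with $F_{AB}$. By (ii) it belongs to $F_{AB}$, so $x\in eF_{AB}e=\CC e$. It follows that the marginal of $\psi_e$ on $AB$ is a product $\beta_e\otimes\beta'_e$, which is faithful on the range of $e\otimes e'$. By (i) it also follows that $\dim eR_{AB}e_0\le1$ for any two of our projections.

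Fix $e_0\le f_A$. For each $e\le f_A$, equality of the marginals on $C$ provides a unitary $w_e$, from the range of $e_0\otimes e_0'$ to that of $e\otimes e'$, with $w_e\psi_{e_0}=\psi_e$. For $x\in e_0N_Ae$ and $y\in e_0'N_Be'$,
\[
\Tr\bigl((x\otimes y)\,w_e\,(\beta_{e_0}\otimes\beta'_{e_0})\bigr)\ \propto\ \omega(xy)=\ip{\iota(x^*)}{\iota(e\,s_{AB}(y)\,e_0)} .
\]
This bilinear form has rank at most one, so $w_e$ is a tensor product of two unitaries. Up to local unitaries, therefore,
\[
f\psi=\Bigl(\sum_{e\le f_A}\sqrt{\omega(e)}\,|e\rangle_A|e\rangle_B\Bigr)\otimes\psi_{e_0}.
\]
Finally, $\psi_{e_0}$ purifies a product state of $A$ and $B$, so it is the product of a vector shared by $A$ and $C$ and a vector shared by $B$ and $C$. This completes the proof.

\section{Reduction to finitely many modes}\label{appx:finite}

We prove Lemma~\ref{lem:finite} by modifying a given harvesting scheme in three steps, each of which changes its output arbitrarily little.

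First, taking the square root of the Choi matrix of $\Ec_X$, write $\Ec_X(e_{ij})=\sum_lb_{li}^*b_{lj}$, where the $e_{ij}$ are matrix units and the $b_{li}\in M_X$ form an isometric column. By the Kaplansky density theorem, this column is a strong$^*$ limit of contractive columns whose entries are finite linear combinations of Weyl operators. Replace it by one of these, and restore unitality by adding $\delta_{ij}(1-\sum_{l,m}b_{lm}^*b_{lm})/d_X$ to $\Ec_X(e_{ij})$. The map $\Ec_X$ now takes values in the Weyl $C^*$-algebra of a finite-dimensional real space $K^0_X$, and the output depends continuously on the two-point function on $\bigoplus_XK^0_X$.

Second, add a small positive definite real form to the two-point function, making it strictly positive on the complexification. Embed each $K^0_X$ in a finite-dimensional symplectic space, and extend the state by giving the new directions a sufficiently large variance, so that strict positivity persists. Each party now holds a finite system, and we regard $\Ec_X$ as a map into $B(\Hc_X)$.

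Third, adjoin one further mode to each party. By Stinespring's theorem there is a unitary identification of the enlarged space with some $\CC^{d_X}\otimes\Hc^c_X$, under which $\Ec_X(x)$ is the compression of $x\otimes1$ to the vacuum of the new mode. Replace this vacuum by a thermal state of very low temperature.

The output is now the marginal of a quasi-free state $\rho_{ABC}$ on the registers. If its fidelity with $\psi$ is $1-\epsilon$, then $\rho_{ABC}$ differs by $O(\sqrt\epsilon)$ in trace norm from its compression by $|\psi\rangle\langle\psi|\otimes1$. This gives~\eqref{eq:product}.

\section{The weak coupling limit}\label{appx:weak}

Throughout, we use the inequalities
\begin{equation}\label{eq:elementary}
1-e^{-d\Gamma(Y)}\le1-\Gamma(1-Y)\le\min\{1,d\Gamma(Y)\}\qquad(0\le Y\le1),
\end{equation}
in which all the operators commute. Call a vector $w$ \emph{tame} if $E_\ell w\to w$ as $\ell\to\infty$. Tame vectors form a closed subspace, which contains the smooth vectors and is preserved by bounded operators that do not act on $\Fc$.

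\begin{proof}[Proof of Lemma~\ref{lem:gradient}]
(a) Removing a particle lowers $\Lc$ by an amount between $0$ and $1$, so $\nabla E_\ell=E_\ell\nabla E_\ell$ and $E_\ell\nabla=E_\ell\nabla E_{\ell+1}$. In particular, these operators are bounded. For any representative with $(\nabla\zeta_n)$ bounded, the projection of $(\nabla\zeta_n)$ onto the tame vectors therefore depends only on $\zeta$, and does so linearly. Call it $D\zeta$; then $\|D\zeta\|^2\le\en(\zeta)$. The tame vectors $\nabla E_\ell\zeta$ are bounded in $\ell$ and have orthogonal increments, so they converge. Their limit is $D\zeta$, because $E_m\nabla E_\ell\zeta=E_mD\zeta$ for $\ell\ge m+1$. Letting $\ell$ grow sufficiently slowly with $n$ produces a representative with $(\nabla\zeta_n)=D\zeta$. Thus $\en(\zeta)=\|D\zeta\|^2$, and a representative is minimising exactly when $(\nabla\zeta_n)$ is tame. The intertwining relation holds for $\nabla$, and passes to $D$ because $\Gamma(Q)$ commutes with $E_\ell$.

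(b) Apply~\eqref{eq:elementary} with $Y=tL$. The upper bound gives necessity. Conversely, the stated estimate and the lower bound give $\|\nabla E_{1/t}\zeta\|=O(1)$ and $\|(1-E_{1/t})\zeta\|^2=O(t)$. Letting $t$ decrease slowly with $n$ shows that $\zeta$ is smooth.

(c) By~\eqref{eq:elementary} with $Y=L$, we have $\Gamma(Q)\le e^{-\ell}$ on the range of $1-E_\ell$. This proves the first assertion, and shows that $\en(\zeta)=0$ if $\lambda=1$. The converse follows from $1-\Gamma(Q)\le\Lc$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weak}]
We have $P_0\Gc_t\zeta=\Gamma(V_t)\zeta\otimes\Omega$ and $P_1\Gc_t=\sqrt t\,(\Gamma(V_t)\otimes\Lambda)\nabla$. As $\Gc_t$ is a contraction and $\overline L\lesssim L$,
\[
\|\Gc_t\zeta-\zeta\otimes\Omega\|^2\le2\ip{\zeta}{(1-\Gamma(V_t))\zeta}\lesssim t\,\en(\zeta).
\]
The spectral measures of $d\Gamma(\overline L)$ in a minimising representative have bounded first moments, so they converge weakly to a measure $\nu$ on $[0,\infty)$ with finite first moment. By~\eqref{eq:elementary} and dominated convergence,
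\[
\|(1-\Gamma(V_t))\zeta\|^2\le\int\min\{1,tx\}^2\,d\nu(x)=o(t).
\]
Finally, a minimising representative gives $P_1\Gc_t\zeta=\sqrt t\,\Gamma(V_t)\Lambda D\zeta$, and $\Gamma(V_t)\to1$ strongly on tame vectors because $1-\Gamma(V_t)\lesssim t\Lc$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:visible}]
For $\tau>0$, split the integral in~\eqref{eq:poisson} as $L=L^0_\tau+L^+_\tau+L^-_\tau$, according to whether $|s|\le\tau$, $s>\tau$ or $s<-\tau$. For each of these operators $Y$, let $\tilde Y=L^{-1/2}YL^{-1/2}$, extended by zero on $\ker L$. Call $w$ visible if $\ip{w}{(1-\tilde L^0_\tau)w}\to0$ as $\tau\to\infty$. This defines a closed subspace, which is preserved by bounded maps acting on $\Kc$. For fixed $\tau$ we have $L^0_\tau\lesssim\overline\mu\le8T^*T$, and so $\tilde L^0_\tau\lesssim\Lambda^*\Lambda$. Hence $\Lambda$ is injective on visible vectors.

Now let $\zeta$ be uniformly smooth. Since $p(s)\le2e^{-2\pi\tau}p(s-\tau)$ for $s>\tau$, and $p$ is even,
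\[
L^\pm_\tau\le2e^{-2\pi\tau}L(\pm\tau).
\]
Apply $\Delta^{\pm i\tau}$ to a minimising representative of $\Delta^{\mp i\tau}\zeta$. This gives a representative $(\zeta_n)$ of $\zeta$, for which $w=(\nabla\zeta_n)$ is bounded by~\eqref{eq:poisson} and satisfies $\ip{w}{\tilde L^\pm_\tau w}\le2e^{-2\pi\tau}\en(\Delta^{\mp i\tau}\zeta)$. The projection onto tame vectors commutes with $\tilde L^\pm_\tau$ and sends $w$ to $D\zeta$, so the same bound holds for $D\zeta$. As $D\zeta$ has no component in $\ker L$, we conclude that
\[
\ip{D\zeta}{(1-\tilde L^0_\tau)D\zeta}\le4e^{-2\pi\tau}\sup_s\en(\Delta^{is}\zeta),
\]
which tends to zero as $\tau\to\infty$.
\end{proof}

\end{document}
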